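# Quantum phantom cosmologies and a sharp second law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much phantom expansion can result from general relativity with $N$ free, minimally coupled Klein-Gordon quantum fields and matter obeying the null energy condition. The fields may have any masses and be in any homogeneous and isotropic Hadamard state, and their backreaction is kept exactly. For spatially flat solutions that are sub-Planckian and vary no faster than the Hubble scale, we prove that the horizon entropy $\pi/(GH^2)$, resolved over one e-fold, can fall by at most a constant times $N$, however long the evolution lasts. For a fall below a long-held value, the optimal constant is one half. This follows from a second law which exact solutions saturate asymptotically. For the benigner phantom model, in which $\rho+p=-V_{SQ}$ is constant, we show that the largest attainable product of $V_{SQ}$ and the number of e-folds is asymptotically $\hbar NH^4/(16\pi^2e)$.

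Keywords: Phantom cosmology, semiclassical gravity, quantum energy inequalities, horizon entropy.

## I. INTRODUCTION

Observations continue to leave room for dark energy with $w<-1$ [1]. Classical models of such a phantom phase usually require ghosts or a modification of gravity. Since ordinary quantum fields can violate the null energy condition (NEC), it is natural to ask whether general relativity and quantum theory would suffice by themselves.

González-Díaz and Rozas-Fernández [2] made a concrete proposal of this kind. From the quantum potential of the Klein-Gordon equation they arrived at the scale factors

$$a=a_0\exp\left(H_0t\pm2\pi GV_{SQ}t^2\right),\qquad \rho+p=\mp V_{SQ}. \tag{1.1}$$

They used the second law to select the upper sign, and called the result the benigner phantom. The same expansion law was later studied as the little sibling of the big rip [3]. In Ref. [2], however, $V_{SQ}$ is a free parameter rather than a field-theoretic expectation value. The entropy used there is proportional to $\rho$, so it grows in any phantom phase. It was thus left open whether quantum fields can source Eq. (1.1), at what strength, and for how long.

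Several partial answers are known. Super-acceleration occurs perturbatively around de Sitter space, for a self-interacting field [4] and for a free massive one [5]. In particular states, the energy of a light field rises as it relaxes to the Bunch-Davies value [6,7]. In the opposite direction, worldline quantum energy inequalities [8] limit NEC violation in every Hadamard state, but in de Sitter space their bounds on the integrated violation grow with the sampling time. The smeared null energy condition [9,10] has been applied to phantom dark energy in Ref. [1]. It is a conjecture, and it allows violations of order $H^2/G$. The generalized second law has been proved for perturbations of stationary horizons [11], but it involves the entropy of the fields and does not by itself give a numerical limit on the loss of area.

In this paper we obtain, for free minimally coupled fields, a limit that is independent of the state, the masses and the elapsed time, and we find its optimal constant. The known relaxation law of a light field turns out to be extremal among all states, with backreaction included. This gives both a realization of the benigner phantom and the exact asymptotic range in which one exists. Our starting point is the mode-by-mode minimization that Olbermann used to construct states of low energy [12]. The new step is to apply it to the *difference* of the energies at widely separated times, and to control that difference uniformly.

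Sec. II defines the models. Sec. III derives the second law, constructs the solutions that saturate it and applies both to Eq. (1.1). We conclude in Sec. IV. The Appendix proves the two energy inequalities on which Sec. III rests. We set $\hbar=k_B=1$ and take the speed of light to be one.

## II. THE SEMICLASSICAL COSMIC MODELS

We consider smooth metrics $ds^2=-dt^2+a^2d\mathbf x^2$ with $H=\dot a/a>0$. A Fourier mode of a real, minimally coupled field of mass $m\ge0$ obeys

$$\ddot u+3H\dot u+\omega^2u=0,\qquad \omega^2=m^2+q^2,\qquad q=k/a. \tag{2.1}$$

We call it normalized if $a^3(u\dot u^*-u^*\dot u)=i$. The energy of every classical solution is nonincreasing:

$$E_k[u]=\tfrac12\left(|\dot u|^2+\omega^2|u|^2\right),\qquad \dot E_k=-H\left(3|\dot u|^2+q^2|u|^2\right). \tag{2.2}$$

The state is assumed to be homogeneous, isotropic and Hadamard, with a tempered two-point function. It need not be pure or Gaussian, and different fields may be correlated. The Fourier transform of the symmetrized covariance of $(\phi,a^3\dot\phi)$ is then a positive matrix measure. Its density $\Gamma_k$ is real and satisfies the uncertainty relation $\det\Gamma_k\ge1/4$. Any singular part, such as a condensate, contributes nonnegatively to a nonnegative quadratic form.

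Let $Q$ be a real nonnegative quadratic form on the solutions of Eq. (2.1), and let $u$ be normalized. Put $X=Q(u,u^*)$ and $Y=Q(u,u)$. In canonical coordinates $\det Q=X^2-|Y|^2$, and the inequality of arithmetic and geometric means gives

$$\langle Q\rangle\ge{\rm tr}(Q\Gamma_k)\ge2\sqrt{\det Q\,\det\Gamma_k}\ge\sqrt{X^2-|Y|^2}. \tag{2.3}$$

The renormalized energy density of one field is

$$\rho=\int\frac{d^3k}{(2\pi)^3}\left(\langle E_k\rangle-E_k^{\rm sub}\right),\qquad E_k^{\rm sub}=E_k^{(0)}(m)+E_k^{(2)}(m)+E_k^{(4)}(M). \tag{2.4}$$

The integral is the limit of integrals with a smooth nonnegative cutoff. Here $M=\max(m,\mu)$, where $\mu>0$ is a renormalization scale. With $x=m^2/\omega^2$, the adiabatic terms [13] are

$$E_k^{(0)}=\frac{\omega}{2a^3},\qquad E_k^{(2)}=\frac{H^2(2+x)^2}{16a^3\omega},\qquad E_k^{(4)}=\frac{P_4(x,H,\dot H,\ddot H)}{a^3\omega^3}. \tag{2.5}$$

The function $P_4$ is a polynomial. At $x=0$ it equals $J/16$, where

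$$J=\dot H^2-6H^2\dot H-2H\ddot H$$

is proportional to the energy density obtained by varying an $R^2$ term in the action. Changing $M$ to $M'$ in Eq. (2.4) changes $\rho$ by $J\ln(M'/M)/(32\pi^2)$. Using $M$ in the last subtraction, as in Ref. [14], therefore only redefines the coefficient of $R^2$, and it lets us include $m=0$. Adiabatic subtraction agrees with covariant point splitting up to the usual renormalization of $\Lambda$, $G$ and that coefficient [15].

For $N$ fields of masses $m_i$, the semiclassical Friedmann equation is

$$\frac{3H^2}{8\pi G}=\rho_c+\sum_{i=1}^N\rho_i+\alpha(\mu)J. \tag{2.6}$$

The density $\rho_c$ contains the cosmological constant and any other separately conserved matter that satisfies the NEC, so that $\dot\rho_c\le0$. The remaining Einstein equation follows from Eq. (2.6) and conservation.

Higher derivatives give Eq. (2.6) solutions that vary on the Planck scale and lie outside the validity of the theory [16]. We exclude them by assuming that, for some fixed number $A$,

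$$\left|\frac{d^jH}{dt^j}\right|\le AH^{j+1}\quad(1\le j\le8),\qquad |\alpha(H)|\le AN. \tag{2.7}$$

The number $A$ need not be small, so no slow-roll condition is imposed. From now on a *solution* means an exact solution of Eq. (2.6) that satisfies Eq. (2.7). Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $A$ and may change from line to line.

## III. PHANTOM THERMODYNAMICS

### A. Violation of the classical energy conditions

We first limit the growth of $\rho$ for one field, without using the Einstein equations. Choose units with $\mu=1$. We call an interval $[T_0,T_1]$ a *band* if $1/2\le H\le2$ on it and the derivative bounds (2.7) hold. A band may be arbitrarily long.

Fix a smooth function $h\ge0$ with support in $[0,1]$ and unit integral. For $0<\sigma\le1$ define the time averages

$$\bar f_j=\int h(s)f(t_j-\sigma s)\,ds,\qquad j=0,1,2. \tag{3.1}$$

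The averaging intervals lie in the band, do not overlap, and are ordered by $j$. The Appendix proves the following two statements, for every mass and every state.

**Inequality I.** *On any band,*

$$\bar\rho_2-\bar\rho_1\le C\sigma^{-4}. \tag{3.2}$$

**Inequality II.** *For each $\delta>0$ there are $\ell,\eta>0$, depending only on $\delta$ and $A$, with the following property. Take a band on which $|H-1|\le\eta$, and set $\sigma=1/2$, $t_0=T_0+1/2$ and $\tau_j=\ln[a(t_j)/a(T_0)]$. If $\tau_1\ge\ell$, then, with $\theta=1/\tau_1$ and $\gamma=2m^2/3$,*

$$\bar\rho_2-(1-\theta)\bar\rho_1-\theta\bar\rho_0\le\frac3{16\pi^2}\left(e^{-\gamma\tau_1}-e^{-\gamma\tau_2}\right)+\delta. \tag{3.3}$$

Since $\dot\rho=-3H(\rho+p)$, Eq. (3.2) bounds the total accumulated violation of the NEC, independently of $t_2-t_1$. In Eq. (3.3), the small weight on the early time makes it costly to prepare the modes that will later cross the horizon in squeezed states.

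### B. Growth of the Hubble rate

We now include backreaction. We use the Gibbons-Hawking entropy [17] of the Hubble horizon,

$$S=\frac{\pi}{GH^2}, \tag{3.4}$$

which decreases exactly when the expansion is phantom.

**Result 1.** *There is $\epsilon_0(A)>0$ such that the following holds for every solution.*

*(a) If $\epsilon=NGH(t_1)^2\le\epsilon_0$, then for all $t_2>t_1$,*

$$H(t_2)\le\left(1+C\epsilon^{1/5}\right)H(t_1). \tag{3.5}$$

*(b) Let $I_1$ precede $I_2$, each lasting at least one e-fold, and let $NGH^2\le\epsilon_0$ on $I_1$. Then*

$$\min_{I_1}S-\max_{I_2}S\le CN. \tag{3.6}$$

For (a), take $\mu=H(t_1)=1$, so that $NG=\epsilon$. Suppose that $H$ later reaches $1+\eta$, with $0<\eta\le1$. Consider the first time this happens, and the last earlier time at which $H=1$. The interval between these two times is a band.

If this band is shorter than $2\sigma$, then $\eta\le C\sigma$ by Eq. (2.7). Otherwise, average Eq. (2.6) over its first and last subintervals of length $\sigma$, and subtract. The term $\rho_c$ can only lower the difference, the term $\alpha J$ contributes at most $CN$, and Eq. (3.2) applies to each field. The averages of $H^2$ differ from the endpoint values by at most $C\sigma$. In both cases, therefore,

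$$\eta\le C\left(\sigma+\epsilon\sigma^{-4}\right).$$

Taking $\sigma=\epsilon^{1/5}$ gives $\eta\le C\epsilon^{1/5}$. For small $\epsilon_0$ this excludes $\eta=1$, so $H$ never doubles, and Eq. (3.5) holds at all later times.

For (b), take $\mu=\max_{I_1}H=1$ and put $\mu'=\min_{I_2}H$. There is nothing to prove unless $\mu'>1$. Let $t$ lie between the start of $I_1$ and the end of $I_2$. Apply (a) from the start of $I_1$ to $t$, and then from $t$ to the end of $I_2$, reducing $\epsilon_0$ if necessary. We find

$$|H(t)-1|\le C(NG)^{1/5}. \tag{3.7}$$

The whole interval is thus a band. Averaging Eq. (2.6) within $I_1$ and $I_2$, with $\sigma=1/2$, gives $\mu'^2-1\le CNG$. Equation (3.6) follows from

$$\min_{I_1}S-\max_{I_2}S=\frac\pi G\left(1-\frac1{\mu'^2}\right)\le\frac\pi G\left(\mu'^2-1\right). \tag{3.8}$$

Part (a) excludes, in one stroke, every future in which $H$ diverges. These include the big rip, the little rip and the eternal benigner phantom.

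### C. The second law

Equation (3.7) shows that any net loss of entropy forces the geometry to be close to de Sitter space throughout the interval concerned. We can therefore use Inequality II without making this a hypothesis.

**Result 2.** *For each $\delta>0$ there are $\ell$ and $\epsilon_0$, depending only on $\delta$ and $A$, with the following property. Let $I_1$ last $\tau_1\ge\ell$ e-folds. Let $I_2$ be a later interval of one e-fold, ending $\tau_2$ e-folds after $I_1$ begins. Put $\mu=\max_{I_1}H$ and $\gamma_i=2m_i^2/(3\mu^2)$. If $NG\mu^2\le\epsilon_0$, then*

$$\min_{I_1}S-\max_{I_2}S\le\frac12\sum_{i=1}^N\left(e^{-\gamma_i\tau_1}-e^{-\gamma_i\tau_2}\right)+\delta N\le\left(\frac12+\delta\right)N. \tag{3.9}$$

To prove this we again set $\mu=1$ and assume $\mu'>1$. By Eq. (3.7), $H$ is uniformly close to one when $\epsilon_0$ is small. Interpolation with the bounds (2.7) then makes $\dot H$ and $\ddot H$, and hence $J$, uniformly small.

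Place the averages 0 and 1 at the beginning and end of $I_1$, and the average 2 at the end of $I_2$. Form the combination of Eq. (2.6) that appears on the left of Eq. (3.3). The contribution of $\rho_c$ is nonpositive, and $H\le1$ in both early averages. For any prescribed $\delta'>0$, with $\ell$ large and $\epsilon_0$ small, we obtain

$$\frac3{8\pi G}\left(\mu'^2-1\right)\le\frac3{16\pi^2}\sum_i\left(e^{-\gamma_i\tau_1}-e^{-\gamma_i\tau_2}\right)+\delta'N.$$

Multiplying by $8\pi^2/3$ and using Eq. (3.8) gives Eq. (3.9).

In a phantom phase $S$ is monotonic, and the result takes a familiar form. Let $\tau$ count e-folds from the beginning of the phase, and define

$$S_{\rm tot}(\tau)=\frac\pi{GH^2}+\frac12\sum_i\left(1-e^{-\gamma_i\tau}\right). \tag{3.10}$$

Then $S_{\rm tot}(\tau')\ge S_{\rm tot}(\tau)-\delta N$ whenever $\ell\le\tau\le\tau'$ and the phase continues for one e-fold beyond $\tau'$. The shift by one e-fold in the exponentials costs at most $N/\ell$, which can be absorbed in $\delta N$. The second term in Eq. (3.10) measures how much the fields can take from the horizon, and we do not identify it with a von Neumann entropy.

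### D. Solutions that saturate the second law

We next show that entropy histories which obey Eq. (3.10) with a small margin do occur.

**Result 3.** *Fix $0<\delta<1$ and $\Theta>0$. There is $\gamma_0>0$ with the following property. Let $0<\gamma_i\le\gamma_0$, and let $D$ be a smooth function on $[0,T]$, where $T\le\Theta/\max_i\gamma_i$, such that*

$$D(0)=0,\qquad D'(\tau)\le\frac{1-\delta}2\sum_i\gamma_ie^{-\gamma_i\tau}. \tag{3.11}$$

*For any fixed $\alpha(\mu)$ and all sufficiently small $G\mu^2$, the expansion law*

$$H(t)=\mu\left[1+\frac{G\mu^2}{2\pi}D(\mu t)\right],\qquad 0\le\mu t\le T, \tag{3.12}$$

*is an exact solution, with a pure Hadamard state and classical matter obeying the NEC. Its entropy is $S=S(0)-D(\mu t)+O(G\mu^2)$.*

We set $\mu=1$ and first construct the state of one field, of small mass $m$, in de Sitter space. Put $t_*=-1/m$ and $k_*=a(t_*)/4$. For $k\ge k_*$ we take the Bunch-Davies modes [6],

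$$u_k^{BD}=\frac{\sqrt\pi}2\,e^{i\pi\nu/2}a^{-3/2}H_\nu^{(1)}(q),\qquad\nu=\sqrt{9/4-m^2}. \tag{3.13}$$

For $k<k_*$ we take the normalized modes with $u=(2a^3)^{-1/2}$ and $\dot u=-iu$ at $t_*$. The resulting pure Gaussian state differs from the Bunch-Davies state only at bounded $k$. The difference of the two-point functions is smooth, so the state is Hadamard.

The Bunch-Davies energy density is constant, and $k^3E_k[u_k^{BD}]$ depends only on $q$. Differentiating the energy of the removed modes and of their replacements therefore gives

$$\dot\rho=\frac{k_*^3}{2\pi^2}E_{k_*}[u_{k_*}^{BD}]-\int_{k<k_*}\frac{d^3k}{(2\pi)^3}\left(3|\dot u|^2+q^2|u|^2\right). \tag{3.14}$$

Let $m\to0$, with $0\le t\le\Theta/\gamma$. Then $q_*=k_*/a=e^{-t-1/m}/4$ tends to zero, and $3-2\nu=\gamma+O(m^4)$. The small-argument expansion of the Hankel function is uniform for $\nu$ near $3/2$. It shows that the first term in Eq. (3.14) is at least

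$$\frac{m^2}{16\pi}q_*^3\left|H_\nu^{(1)}(q_*)\right|^2=\frac{m^2}{8\pi^2}e^{-\gamma t}\left[1+o(1)\right].$$

By Eq. (A.9), the integral in Eq. (3.14) is $O(e^{-1/m}+m^4)$, which is negligible in comparison. Hence, if $\gamma_0$ is small enough, each field satisfies

$$\dot\rho_i\ge\left(1-\frac\delta2\right)\frac{3\gamma_i}{16\pi^2}e^{-\gamma_it}\qquad(0\le t\le T). \tag{3.15}$$

Now extend $D$ smoothly so that it vanishes for $t\le-1$, and use the metric (3.12). In the region $t\le-1$, which is de Sitter space, take the product of the states just constructed. The Hadamard property is preserved by time evolution [18].

As $G\to0$, each mode converges on $[0,T]$ to its de Sitter counterpart. By Eq. (A.4), the time derivative of the subtracted integrand in Eq. (2.4) is $O(k^{-4})$ at large $k$, uniformly in $G$. Dominated convergence shows that $\dot\rho_i$ converges uniformly to its de Sitter value. Also $\dot J\to0$.

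We define $\rho_c$ by Eq. (2.6). Equations (3.11) and (3.15) give

$$\dot\rho_c=\frac{3D'}{8\pi^2}-\sum_i\dot\rho_i+o(1)<0$$

for small $G$. The pressure fixed by conservation thus satisfies $\rho_c+p_c>0$. This matter can be realized by a canonical classical field, with $\dot\varphi^2=\rho_c+p_c$ and positive potential $(\rho_c-p_c)/2$. The derivative bounds (2.7) hold for small $G$, and the formula for $S$ follows by expanding Eq. (3.4). This proves Result 3.

Equality in Eq. (3.11) reproduces the sum in Eq. (3.9) up to the factor $1-\delta$. Taking equal masses, with $\gamma\tau_1$ small and $\Theta$ large, gives an entropy loss arbitrarily close to $N/2$. The constant in Result 2 is therefore optimal. In these solutions all of the NEC violation comes from the quantum fields.

### E. The benigner phantom

We can now answer the question raised in the Introduction.

**Result 4.** *For each $\delta>0$ there are $\ell$ and $\epsilon_0$, depending only on $\delta$ and $A$, with the following property. If a solution follows the phantom branch of Eq. (1.1) for $\tau\ge\ell$ e-folds from $t=0$, and $NGH_0^2\le\epsilon_0$, then*

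$$V_{SQ}\,\tau\le(1+\delta)\frac{NH_0^4}{16\pi^2e}. \tag{3.16}$$

*Conversely, for each sufficiently large $\tau$ and all sufficiently small $GH_0^2$, there are masses and an exact solution for which the left side is at least $(1-\delta)NH_0^4/(16\pi^2e)$.*

Along this branch $H^2=H_0^2+8\pi GV_{SQ}\ln(a/a_0)$, and Result 1 shows that $H/H_0\to1$ uniformly as $\epsilon_0\to0$. Fix $0<y<1$. Apply Result 2, with error $\delta'$, taking $I_1$ to be the first $y\tau$ e-folds and $I_2$ the last one. For every $\gamma\ge0$,

$$e^{-\gamma y\tau}-e^{-\gamma\tau}\le(1-y)\gamma\tau\, e^{-\gamma y\tau}\le\frac{1-y}{ey}.$$

It follows that

$$\frac{8\pi^2V_{SQ}}{H_0^4}\left[(1-y)\tau-1\right]\left[1+o(1)\right]\le\frac{N(1-y)}{2ey}+\delta'N.$$

We obtain Eq. (3.16) by choosing $y$ near one, then $\delta'$ much smaller than $1-y$, and finally $\ell$ large and $\epsilon_0$ small.

For the converse, use Result 3 with $\mu=H_0$, $\Theta=1$, all $\gamma_i=1/\tau$, and the linear function $D(s)=(1-\delta)Ns/(2e\tau)$. The metric (3.12) is then exactly that of Eq. (1.1). It lasts at least $\tau$ e-folds, and

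$$V_{SQ}=(1-\delta)\frac{NH_0^4}{16\pi^2e\,\tau}=(1-\delta)\frac{Nm^2H_0^2}{24\pi^2e}. \tag{3.17}$$

## IV. CONCLUSIONS AND COMMENTS

Ordinary Klein-Gordon quantum fields can drive a benigner phantom phase, with no ghost and no classical violation of the NEC. Thermodynamics, however, limits this phase rather than selecting it. Continued forever, the solution of Ref. [2] would use up the entire horizon entropy, about $10^{122}$ today. The fields can remove only $1/2$ each from a long-held value, and only $1/(2e)$ each if the rate is to remain constant. The value $1/2$ corresponds, through Eq. (3.4), to the Bunch-Davies potential energy $3H^4/(16\pi^2)$ of a light field.

Inequality I also applies when matter makes the total $\dot H$ negative. The redshift range $0\le z\le2$, over which $H$ changes by a factor of about three, fits within one band. Any rise in the averaged energy density of the fields over that range is at most of order $CNGH_0^2\sim10^{-122}\,CN$ times the critical density. Such fields therefore cannot account for an observable phantom component, in any of the states considered here.

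The results concern free, minimally coupled scalar fields and solutions that satisfy Eq. (2.7). We have not evaluated $C$, $\ell$ or $\epsilon_0$. The saturating solutions are constructed on finite, arbitrarily long intervals, and they contain a classical component that obeys the NEC. Nonminimal coupling destroys the monotonicity in Eq. (2.2), and interactions destroy the separation into modes, so both would need new arguments.

## APPENDIX

Here we prove Inequalities I and II. We work on a band, with $\mu=1$.

### A. High frequencies

Let $W=\omega(1+w_2\omega^{-2}+w_4\omega^{-4})$ be the fourth-order WKB frequency. It is obtained by expanding

$$W^2=\omega^2-\frac32\dot H-\frac94H^2-\frac{\ddot W}{2W}+\frac{3\dot W^2}{4W^2}.$$

Since $\dot\omega=-H(1-x)\omega$ and $\dot x=2Hx(1-x)$, the coefficient $w_j$ is a polynomial in $x$ and in the derivatives of $H$ up to order $j-1$. As $0\le x\le1$, all the following estimates are uniform in $m$.

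For $\omega\ge K$, with $K$ a sufficiently large constant, the function $v=(2a^3W)^{-1/2}\exp(-i\int W dt)$ is normalized and satisfies

$$\ddot v+3H\dot v+\omega^2v=\kappa v,\qquad|\kappa|\le C\omega^{-4}. \tag{A.1}$$

The terms (2.5) are the expansion of $E_k[v]$ through fourth order. Also $E_k^{(4)}(m)-E_k^{(4)}(M)=O(a^{-3}\omega^{-5})$, because $M\ne m$ only when $m<1$. Hence $E_k[v]-E_k^{\rm sub}$ and its time derivative are $O(a^{-3}\omega^{-5})$.

Let $u_k$ be the exact mode with the same Cauchy data as $v$ at $T_0$. Write $u_k=c_+v+c_-v^*$ and $\dot u_k=c_+\dot v+c_-\dot v^*$. Variation of constants gives

$$|\dot c_+|+|\dot c_-|\le C\omega^{-5}\left(|c_+|+|c_-|\right).$$

For $t'\le t$ we have $\omega(t')\ge\max\{\omega(t),\,q(t)e^{(t-t')/2}\}$. Therefore

$$\int_{T_0}^t\omega^{-5}dt'\le\omega^{-5}\left[1+2\ln(\omega/q)\right]. \tag{A.2}$$

Put $d=|c_+-1|+|c_-|$. Gronwall's inequality bounds $1+d$ by the exponential of $C$ times this integral. If $K$ is large enough and $\omega(t)\ge K$, it follows that

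$$(1+d)^2-1\le C\omega^{-5}\left[1+\ln(\omega/q)\right](\omega/q)^{1/2}\le\frac C{\omega^4q}. \tag{A.3}$$

The argument also allows $T_0=-\infty$. In de Sitter space that choice gives the mode (3.13), up to a phase.

Replacing $v$ by $u_k$ in a quadratic expression of size $\omega/a^3$ thus produces an error of at most $C/(a^3\omega^3q)$. We apply this to $E_k$ and to the right side of the equation for $\dot E_k$ in (2.2). The function $v$ obeys that equation up to $O(a^{-3}\omega^{-4})$, by Eq. (A.1). We obtain

$$\left|E_k[u_k]-E_k^{\rm sub}\right|+\left|\partial_t\left(E_k[u_k]-E_k^{\rm sub}\right)\right|\le\frac C{a^3\omega^3q}\qquad(\omega\ge K). \tag{A.4}$$

We also need $F_k[u]=(\dot u^2+\omega^2u^2)/2$, which satisfies $|F_k|\le E_k$. In $F_k[v]$ the leading terms cancel. What remains is $\exp(-2i\int W dt)$ times an amplitude which, together with its first four derivatives, is $O(a^{-3})$. This step uses the eight derivatives in Eq. (2.7). Four integrations by parts bound the average of $F_k[v]$ by $C\sigma^{-4}a^{-3}\omega^{-4}$. Using Eq. (A.3) once more,

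$$\left|\overline{F_k[u_k]}_j\right|\le\frac{C\sigma^{-4}}{a^3\omega^3q}\qquad(\omega\ge K), \tag{A.5}$$

where the right side and the condition are evaluated at $t_j$. Any larger $K$ serves equally well.

### B. Low frequencies

Suppose that $m<K$ and $q(T_0)\ge K$. We claim that

$$k^3E_k[u_k]\le C\,\Phi_m(q)\quad(q\le K),\qquad\Phi_m(q)=q^c+m^2q^{cm^2}. \tag{A.6}$$

By Eq. (A.4), $k^3E_k\le C$ when $q=K$, and by Eq. (2.2) this bound persists afterwards.

If $m\ge1/4$, consider $L=E_k+\zeta\,{\rm Re}(u^*\dot u)$ for a small constant $\zeta>0$. It is comparable to $E_k$, and

$$\dot L\le-\left(\tfrac32-\zeta\right)|\dot u|^2+6\zeta|u||\dot u|-\zeta\omega^2|u|^2\le-cL.$$

Since $\ln q$ falls at a rate of at most 2, this gives $k^3E_k\le Cq^c$.

If $m<1/4$, let $s$ be any time at which $q\le1/4$. On $[s,T_1]$ we then have $\omega\le\omega_1$ for some $\omega_1\le1/2$. Solve

$$\dot\vartheta=3H\vartheta-1-\omega^2\vartheta^2$$

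backwards from $\vartheta(T_1)=1/[3H(T_1)]$. Let $H_-$ and $H_+$ be the minimum and maximum of $H$ on the band. Then

$$\frac1{3H_+}\le\vartheta\le\frac{1+\omega_1^2}{3H_-}, \tag{A.7}$$

because $\dot\vartheta\le0$ at the lower endpoint and $\dot\vartheta\ge0$ at the upper one. In particular $1/6\le\vartheta\le5/6$. With $\psi=u+\vartheta\dot u$, the mode equation is equivalent to

$$\dot\psi=-\vartheta\omega^2\psi,\qquad\ddot u+\left(3H-\vartheta\omega^2\right)\dot u=-\omega^2\psi. \tag{A.8}$$

The damping coefficient in the second equation exceeds one, and $q(t)^2\le e^{-(t-s)}$. Writing $U=|u(s)|+|\dot u(s)|$ and integrating the two equations in turn, we find

$$|\psi|\le Ue^{-m^2(t-s)/6},\qquad|\dot u|\le CU\left(e^{-(t-s)/2}+m^2e^{-m^2(t-s)/6}\right). \tag{A.9}$$

These bounds hold for any solution. For $u_k$, choose $s$ so that $q(s)=1/4$. Then $k^3U^2\le C$ and $t-s\ge\frac12\ln[1/(4q)]$, so that

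$$k^{3/2}|\psi|\le Cq^{m^2/12},\qquad k^{3/2}|\dot u_k|\le C\left(q^{1/4}+m^2q^{m^2/12}\right). \tag{A.10}$$

This proves Eq. (A.6). Uniformly for $0\le m<K$, the function $\Phi_m$ satisfies

$$\int_0^K\Phi_m\frac{dq}q\le C,\qquad\Phi_m(q)\le\frac C{1+|\ln q|}\quad(q\le K). \tag{A.11}$$

### C. The first inequality

If $m\ge K$ we *retain* all modes. If $m<K$ we retain those with $q(T_0)\ge K$. Let $\rho^{\rm ref}$ be the integral (2.4) with $\langle E_k\rangle$ replaced by $E_k[u_k]$ for retained modes and by zero for the others. All subtractions are kept. The quantity $\rho^{\rm ref}$ is only a comparison function, and need not come from a state.

For $0\le\theta\le1$ consider the quadratic form

$$Q_k=\theta\left(\bar E_{k,0}-\bar E_{k,1}\right)+\left(\bar E_{k,1}-\bar E_{k,2}\right).$$

Both brackets are nonnegative, by Eq. (2.2). For a discarded mode we use $\langle Q_k\rangle\ge0$. For a retained mode we use Eq. (2.3), with $X_k$ and $Y_k$ computed from $u_k$, together with $\sqrt{X^2-|Y|^2}\ge X-|Y|^2/X$. This gives, for every state,

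$$\bar\rho_2-(1-\theta)\bar\rho_1-\theta\bar\rho_0\le\bar\rho^{\rm ref}_2-(1-\theta)\bar\rho^{\rm ref}_1-\theta\bar\rho^{\rm ref}_0+\int_{\rm ret}\frac{d^3k}{(2\pi)^3}\frac{|Y_k|^2}{X_k}. \tag{A.12}$$

Moreover,

$$\frac{|Y_k|^2}{X_k}\le|Y_k|\le\frac{\theta b_0+b_1+b_2}{k^3},\qquad b_j=k^3\left|\overline{F_k[u_k]}_j\right|.$$

For $m\ge K$, Eqs. (A.4) and (A.5) apply to all modes. Since $\int_0^\infty q\,\omega^{-3}dq=1/m$,

$$|\rho^{\rm ref}|\le\frac Cm,\qquad\int b_j\frac{dk}k\le\frac{C\sigma^{-4}}m. \tag{A.13}$$

For $m<K$, the same estimates apply where $q\ge K$. Where $q<K$ we use Eq. (A.6) and $|F_k|\le E_k$, and we note that the integral of the subtractions (2.5) over this region is bounded. With $q_j=k/a(t_j)$, we obtain

$$|\rho^{\rm ref}|\le C,\qquad b_j\le\begin{cases}C\sigma^{-4}/q_j,&q_j\ge K,\\ C\,\Phi_m(q_j),&q_j<K.\end{cases} \tag{A.14}$$

By Eq. (A.11), $\int b_j\,dk/k\le C\sigma^{-4}$ in this case too. Equation (A.12) with $\theta=0$ is now Inequality I.

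### D. The second inequality

Suppose that Inequality II fails for some $\delta$. There is then a sequence of counterexamples with $\sup|H-1|\to0$ and $\tau_1\to\infty$. After passing to a subsequence, $m\to m_*\in[0,\infty]$. The symbol $o(1)$ will refer to this sequence. By interpolation, the first seven derivatives of $H$ tend uniformly to zero.

If $m_*=\infty$, the right side of Eq. (A.12) tends to zero by Eq. (A.13), which is a contradiction. We may therefore assume that $m_*$ is finite, and enlarge $K$ so that $m<K$. Constants may now depend on $m_*$.

**The last term of Eq. (A.12).** Label the retained modes by $z=k/a(T_0)\ge K$. Normalization implies $E_k\ge\omega/(2a^3)$, so $k^3\bar E_{k,0}\ge cz^4$.

For $z\le e^{\tau_1/2}$ we have $q_2\le q_1\le e^{-\tau_1/2}$. Equations (A.6) and (A.11) then bound $k^3\bar E_{k,1}$, $b_1$ and $b_2$ by $C/\tau_1$. For larger $z$, Eqs. (A.4) and (A.6) give

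$$k^3\bar E_{k,1}\le C(1+q_1^4)\le Cz^4e^{-2\tau_1}.$$

Hence $k^3X_k\ge c\theta z^4$ for all retained modes, once $\tau_1$ is large. Every $b_j$ is bounded, by Eq. (A.14), and $\theta=1/\tau_1$. Therefore

$$\int_{\rm ret}d^3k\frac{|Y_k|^2}{X_k}\le C\int_K^\infty\frac{\theta^2b_0^2+b_1^2+b_2^2}{\theta z^4}\frac{dz}z\le C\left(\theta+\frac1{\theta\tau_1^2}+\frac{e^{-2\tau_1}}\theta\right)\to0. \tag{A.15}$$

Since $\rho^{\rm ref}$ is bounded, the terms of Eq. (A.12) proportional to $\theta$ also tend to zero. It remains to find $\bar\rho_2^{\rm ref}-\bar\rho_1^{\rm ref}$.

**Modes of fixed physical momentum.** Fix $q>0$, and take any sequence of modes with $z\to\infty$. At the time when $k/a=q$, the data $k^{3/2}(u_k,\dot u_k)$ converge, up to a phase, to those of the Bunch-Davies mode of mass $m_*$.

To see this, go back to the time when $k/a=q'$, for a large fixed $q'$. By Eq. (A.3), both modes then differ from their WKB approximations by Bogoliubov coefficients of size $O(q'^{-5})$. The WKB data converge to their de Sitter values. The evolution from $q'$ to $q$ takes a bounded time, and it depends continuously on $H$ and $m$. Every limit point is therefore, up to a phase, a Bogoliubov transform of the Bunch-Davies mode that is within $O(q'^{-5})$ of the identity. Letting $q'\to\infty$ proves the assertion.

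Now let $t$ lie in the averaging interval 1 or 2, and fix a small $\lambda>0$. Equation (A.4) allows dominated convergence. The part of $\rho^{\rm ref}(t)$ with $q\ge\lambda$ thus tends to a limit which is the same for both intervals, and it cancels from the difference. The subtractions with $q<\lambda$ contribute $O(\lambda^2)$. We are left with

$$Z(t)=\int_0^\lambda\frac{k^3E_k[u_k]}{2\pi^2}\frac{dq}q,$$

taken over retained modes. If $m_*>0$, Eq. (A.6) shows that $Z\to0$ as $\lambda\to0$, uniformly along the sequence. The right side of Eq. (A.12) then tends to zero, and we again have a contradiction.

**Light fields.** Finally let $m_*=0$, and put $\tau=\ln[a(t)/a(T_0)]$. Choose $P\to\infty$ so slowly that $m^2\ln P\to0$ and $\ln P\le\tau_1/2$. By Eq. (A.6), the modes with $K\le z\le P$ contribute $o(1)$ to $Z$.

The remaining modes have $Pe^{-\tau}\le q\le\lambda$. Let $s$ be the time at which one of them had physical momentum $\lambda$. The massless Bunch-Davies mode has $k^3|u|^2=(1+\lambda^2)/2$ and $k^3|\dot u|^2=\lambda^4/2$ at that momentum. By the convergence just proved,

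$$k^3|\psi(s)|^2=\tfrac12+O(\lambda^2)+o(1),$$

uniformly over these modes. After the time $s$, Eq. (A.7) gives $\vartheta=\frac13+O(\lambda^2)+o(1)$. We also have $\int_s^tq^2dt'=O(\lambda^2)$ and $t-s=[1+o(1)]\ln(\lambda/q)$. The first of Eqs. (A.8) then integrates to

$$k^3|\psi(t)|^2=\frac{1+r}2\left(\frac q\lambda\right)^{\gamma(1+r')},\qquad r,r'=O(\lambda^2)+o(1). \tag{A.16}$$

Substituting $u=\psi-\vartheta\dot u$ in Eq. (2.2) and using Eq. (A.10) gives

$$k^3E_k=\tfrac12m^2k^3|\psi|^2+O\left(q^{1/4}+m^4q^{m^2/6}\right).$$

The remainder contributes $O(\lambda^{1/4}+m^2)$ to $Z$. To integrate the main term, we bound $r$ and $r'$ above and below by constants of the size stated in Eq. (A.16). We then use $m^2/\gamma=3/2$, $\gamma\ln(P/\lambda)\to0$, and the fact that $|e^{-y(1+r')}-e^{-y}|\le C|r'|$ for all $y\ge0$. The result is

$$Z(t)=\frac3{16\pi^2}\left(1-e^{-\gamma\tau}\right)+O(\lambda^{1/4})+o(1). \tag{A.17}$$

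This also holds if $m=0$, when the main term vanishes.

Within each averaging interval, $\gamma\tau$ changes by $o(1)$. Taking the limit along the sequence, and then letting $\lambda\to0$, we conclude that

$$\bar\rho_2^{\rm ref}-\bar\rho_1^{\rm ref}=\frac3{16\pi^2}\left(e^{-\gamma\tau_1}-e^{-\gamma\tau_2}\right)+o(1).$$

Together with Eqs. (A.12) and (A.15), this contradicts the assumed failure of Eq. (3.3), and completes the proof of Inequality II.
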